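\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}/p}
\newcommand{\Zpr}{\mathbb{Z}/p^r}
\newcommand{\K}{\widetilde{K}}
\newcommand{\Sinf}{\Sigma^\infty}

\title{A short proof of the $K$-theory criterion for $p$-hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Boyde's theorem that a $p$-locally finite suspension is $p$-hyperbolic if it receives a map from a wedge of two spheres which is surjective on $\K^*(\ )\otimes\Zp$. The proof combines the James splitting, the Adams self-map of a Moore space, and a dimension count. It works at every prime, including the prime $2$, which was previously excluded. The same construction recovers the $\Zpr$-hyperbolicity of a wedge of two spheres.
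\end{abstract}

\section{Introduction}

The rational homotopy groups of a simply connected finite complex either vanish in high degrees or grow exponentially \cite[Chapter 33]{FHT}. The complex is called \emph{rationally elliptic} in the first case and \emph{rationally hyperbolic} in the second. Huang and Wu \cite{HW} proposed the following versions of hyperbolicity for torsion.

\begin{definition}
Given a space $X$ and a prime $p$, let $T_m$ count the cyclic summands of $p$-power order in $\bigoplus_{i\le m}\pi_i(X)$. Then $X$ is \emph{$p$-hyperbolic} if $\liminf_m \frac{\ln T_m}{m}>0$.
\end{definition}

\begin{definition}
Fix also $r\ge1$, and let $t_m$ count only the summands isomorphic to $\Zpr$. Then $X$ is \emph{$\Zpr$-hyperbolic} if $\liminf_m \frac{\ln t_m}{m}>0$.
\end{definition}

Huang and Wu used loop space decompositions to establish these properties for Moore spaces. Boyde \cite{Boy} then proved the two theorems below, the second of them for odd $p$.

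\begin{theorem}\label{wedge}
For all $q_1,q_2,r\ge1$ and every prime $p$, the space $S^{q_1+1}\vee S^{q_2+1}$ is $\Zpr$-hyperbolic.
\end{theorem}

\begin{theorem}\label{main}
Let $p$ be any prime, and let $X$ be a path connected space with the $p$-local homotopy type of a finite $CW$-complex. If $q_1,q_2\ge1$ and some map
$$\mu_1\vee\mu_2:S^{q_1+1}\vee S^{q_2+1}\to\Sigma X$$
induces a surjection on $\K^*(\ )\otimes\Zp$, then $\Sigma X$ is $p$-hyperbolic.
\end{theorem}

Our purpose is to simplify the proof of Theorem \ref{main}. Boyde's argument, which builds on work of Selick \cite{Sel}, composes iterated Samelson products in $\Omega\Sigma X$ with Gray's elements of order $p$ on $S^3$ \cite{Gray}. The composites are lifted to a finite stage of the James construction and detected by $e$-invariants in a category of modules with Adams operations. This requires a theorem of Selick and an estimate for the eigenvalues of those operations. Counting the composites requires free Lie algebras, together with K\"unneth and universal coefficient theorems for $K$-homology. The quantitative refinement by Boyde and Huang \cite{BH} rests on the same method.

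We keep the idea, from \cite{Sel,Boy}, of composing a Samelson product $\omega:S^N\to\Omega\Sigma X$ of length $k$ with a class $\alpha:S^{M-1}\to S^N$, where $M$ is large compared to $k$. We replace the rest by one observation. Take $\alpha$ to be the restriction to the bottom cell of a map from a Moore space which is nonzero in $K$-theory. If $\omega\circ\alpha=0$, then any $K$-theory class which detects $\omega$ mod $p$ must also detect a map $S^M\to\Omega\Sigma X$. But $\omega$ is detected by a class from the stable summand $X^{\wedge k}$, and such a class vanishes on all spheres above the rational dimension of $X^{\wedge k}$.

The tools are classical. Adams' self-map (Theorem \ref{adams}) takes the place of Gray's theorem, and we use only its existence. Amelotte, Cohen and Luo \cite{ACL} have also combined Adams maps with a stable splitting, to find infinite families in the homotopy groups of Moore spaces. Our count is a special case of the triangularity of bracketed Lyndon words, which goes back to Chen, Fox and Lyndon \cite{CFL}; we prove the little that we need.

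Section \ref{apps} records two consequences of Theorem \ref{main} and its proof. Section \ref{prelim} constructs the Samelson products used for both theorems. Theorem \ref{wedge} is proved in Section \ref{wedgeSec}, and Theorem \ref{main} in Section \ref{mainSec}, which is independent of Section \ref{wedgeSec}.

\section{Applications}\label{apps}

At odd primes, Theorem \ref{main} applies to the suspensions of $\mathbb{C}P^n$ for $n\geq2$ and of many related spaces \cite[Section 2.2]{Boy}. Here is a family to which it also applies at $2$.

\begin{example}
Let $X$ be a simply connected finite complex with $H_2(X)$ of rank at least $2$, such as the flag manifold $U(n)/T^n$ for $n\ge3$. By the Hurewicz theorem, some map $f:S^2\vee S^2\to X$ induces the inclusion of a summand of $H_2(X)$. Choose line bundles $L_1,L_2$ on $X$ whose first Chern classes pull back to the standard basis of $H^2(S^2\vee S^2)$. The classes $f^*(L_i-1)$ generate $\K^*(S^2\vee S^2)$, so $\Sigma X$ is $p$-hyperbolic for every $p$.
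\end{example}

The proof also gives a growth rate, which we have not tried to optimise. For odd $p$, estimates for individual homotopy groups can be found in \cite{BH}.

\begin{corollary}\label{rate}
In Theorem \ref{main}, choose $D\ge\max(q_1,q_2)$ with $H_i(X;\Q)=0$ for $i>D$. Then the numbers $T_m$ for $\Sigma X$ satisfy $\liminf_m\frac{\ln T_m}{m}\ge\frac{\ln2}{3D}$.
\end{corollary}

\section{Preliminary results}\label{prelim}

Spaces are pointed and, after $CW$ approximation, have the homotopy types of $CW$-complexes. We write $\pi^s_*$ for reduced stable homotopy and $\K^*$ for reduced, representable, $\Z/2$-graded complex $K$-theory. We identify $\K^*(S^m)$ with $\Z$. The external product of generators for $S^m$ and $S^n$ is a generator for $S^{m+n}$.

Both theorems will be deduced from the following remark.

\begin{lemma}\label{growth}
Let $(T_m)$ be a non-decreasing sequence, and let $a,b$ be positive integers. If $T_{an+b}\ge2^n$ for all large $n$, then $\liminf_m\frac{\ln T_m}{m}\ge\frac{\ln 2}{a}$.
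\end{lemma}

\begin{proof}
For large $m$ we have $T_m\ge2^{\lfloor(m-b)/a\rfloor}$.
\end{proof}

\subsection{The James splitting and Samelson products}

Let $X$ be connected and put $Y=\Omega\Sigma X$. Loop multiplication makes $\Sinf Y_+\simeq S^0\vee\Sinf Y$ a ring spectrum with augmentation ideal $\Sinf Y$, so $\pi_*^s(Y)$ carries the Pontryagin product. Write $\bar\gamma\in\pi_m^s(Y)$ for the stable class of $\gamma\in\pi_m(Y)$. The next two lemmas are standard, and we include proofs of the forms we use.

\begin{lemma}[James \cite{Jam}]\label{james}
There are stable maps $h_k:\Sinf Y\to\Sinf X^{\wedge k}$, for $k\ge1$, such that:
\begin{enumerate}
\item $h_k(fg)=\sum_{0<i<k}h_i(f)\wedge h_{k-i}(g)$ for all homogeneous $f,g\in\pi_*^s(Y)$;
\item if $\gamma\in\pi_m(Y)$ is adjoint to $\mu\in\pi_{m+1}(\Sigma X)$, then $h_1(\bar\gamma)$ is the stable class of $\mu$.
\end{enumerate}
\end{lemma}

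\begin{proof}
Let $\eta:X\to Y$ be the unit of the adjunction, and let $\eta^k:\Sinf X^{\wedge k}\to\Sinf Y$ be its $k$-fold product. The Bott--Samelson theorem \cite{BS} says that, over any field, $H_*(Y)$ is the tensor algebra on $\widetilde H_*(X)$. Hence the $\eta^k$ define an equivalence $\bigvee_{k\ge1}\Sinf X^{\wedge k}\to\Sinf Y$. Let the $h_k$ be the projections. Then (1) holds because the product of $\eta^i$ and $\eta^j$ is $\eta^{i+j}$.

Evaluation $\Sigma Y\to\Sigma X$ gives a stable map $\varepsilon:\Sinf Y\to\Sinf X$ with $\varepsilon\eta=1$. By the definition of loop multiplication, its composite with the multiplication $Y\times Y\to Y$ is $\varepsilon\,\mathrm{pr}_1+\varepsilon\,\mathrm{pr}_2$. Both projections vanish on the summand $\Sinf Y\wedge\Sinf Y$, so $\varepsilon\eta^k=0$ for $k\ge2$. Thus $\varepsilon=h_1$, which gives (2).
\end{proof}

\begin{lemma}[Samelson \cite{Sam}]\label{samelson}
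Let $\gamma\in\pi_m(Y)$ and $\delta\in\pi_n(Y)$, with $m,n\geq 1$. The Samelson product $\langle\gamma,\delta\rangle\in\pi_{m+n}(Y)$ has stable class $\bar\gamma\bar\delta-(-1)^{mn}\bar\delta\bar\gamma$.
\end{lemma}

\begin{proof}
Let $s,t\in\pi_*^s(S^m\times S^n)$ be the classes of the two axes, and let $z$ be the external product of the two fundamental classes. The diagonal of a sphere is the sum of the two axis inclusions. So the pointwise product of maps $\varphi,\psi:S^m\times S^n\to Y$ satisfies
$$(\varphi\psi)_*z=\varphi_*z+(\varphi_*s)(\psi_*t)+(-1)^{mn}(\varphi_*t)(\psi_*s)+\psi_*z.$$
Regard $\gamma$, $\delta$ and $\langle\gamma,\delta\rangle$ as maps on $S^m\times S^n$, using the two projections and the collapse to $S^{m+n}$. The formula gives $(\gamma\delta)_*z=\bar\gamma\bar\delta$ and $(\delta\gamma)_*z=(-1)^{mn}\bar\delta\bar\gamma$. By definition, $\gamma\delta=\langle\gamma,\delta\rangle(\delta\gamma)$ in the group $[S^m\times S^n,Y]$. Apply the formula to this product, noting that $\langle\gamma,\delta\rangle_*$ kills $s$ and $t$ and sends $z$ to $\overline{\langle\gamma,\delta\rangle}$.
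\end{proof}

\subsection{Leading words}\label{words}

Now suppose that $\mu_1\vee\mu_2:S^{q_1+1}\vee S^{q_2+1}\to\Sigma X$ induces a surjection on $\K^*(\ )\otimes\Zp$, with $q_1,q_2\geq1$. Regard $\mu_i$ as a stable map $S^{q_i}\to X$, and choose homogeneous classes $a_1,a_2\in\K^*(X)$ with $\mu_i^*a_j\equiv\delta_{ij}\pmod p$.

A \emph{word} is a nonempty string $w=i_1\dots i_k$ in the letters $1$ and $2$. Its \emph{dimension} is $|w|=q_{i_1}+\dots+q_{i_k}$. Define
$$b_w=h_k^*(a_{i_1}\times\dots\times a_{i_k})\in\K^*(Y).$$
For $\gamma\in\pi_m(Y)$, let $c_w(\gamma)\in\Zp$ be the reduction of $\gamma^*b_w\in\K^*(S^m)=\Z$. This is additive in $\gamma$. Lemmas \ref{james}(1) and \ref{samelson}, with naturality of the external product, give
\begin{equation}\label{cartan}
c_w(\langle\gamma,\delta\rangle)=\sum_{w=u'v'}\pm\,c_{u'}(\gamma)\,c_{v'}(\delta)+\sum_{w=v'u'}\pm\,c_{v'}(\delta)\,c_{u'}(\gamma),
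\end{equation}
where both sums run over the ways of cutting $w$ into two words.

Order words by length, and lexicographically within each length. The \emph{leading word} of $\gamma$ is the least $w$ with $c_w(\gamma)\ne0$, if there is one. Call $w$ \emph{realised} if it is the leading word of some element of $\pi_{|w|}(Y)$.

\begin{lemma}\label{lead}
If $u$ and $v$ are realised and $uv<vu$, then $uv$ is realised.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\delta$ realise $u$ and $v$. A nonzero term of \eqref{cartan} has $u'\ge u$ and $v'\ge v$. In the first sum this forces $w\ge uv$, with equality only if $u'=u$ and $v'=v$. In the second it forces $w\ge vu>uv$. Hence $\langle\gamma,\delta\rangle$ has leading word $uv$.
\end{proof}

\begin{proposition}\label{family}
Let $n\ge1$, $k=3n+3$ and $N=(n+2)q_1+(2n+1)q_2$. There are a set $W$ of $2^n$ words of length $k$ and dimension $N$, and classes $\omega_v\in\pi_N(Y)$ for $v\in W$, such that the matrix $\big(c_w(\omega_v)\big)_{v,w\in W}$ over $\Zp$ is triangular with nonzero diagonal entries.
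\end{proposition}

\begin{proof}
By Lemma \ref{james}(2), the adjoints of $\mu_1$ and $\mu_2$ realise the words $1$ and $2$. By Lemma \ref{lead}, the words $12$ and $112$ are realised too. If $u$ begins with $11$ and $v$ is $2$ or $12$, then $uv<vu$. So every word obtained from $112$ by repeatedly appending $2$ or $12$ is realised. Let $W$ consist of the words
$$112\,B_1B_2\cdots B_n,\qquad B_i\in\{122,\ 212\},$$
and let $\omega_v$ realise $v\in W$. Then $c_w(\omega_v)$ is zero for $w<v$ and nonzero for $w=v$.
\end{proof}

\section{Proof of Theorem \ref{wedge}}\label{wedgeSec}

Boyde's proof of this theorem, which is already short, uses Hilton's theorem and the Witt formula. Proposition \ref{family} replaces both. The input from the stable stems is the same as in \cite{Boy}.

\begin{lemma}\label{stems}
For every $p$ and $r$, some stable stem $\pi_j^S$ with $j\geq1$ has a $\Zpr$-summand.
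\end{lemma}

\begin{proof}
The image of $J$ is a cyclic summand of $\pi^S_{4t-1}$ \cite{Ada,Qui}. Its $p$-part has order $p^{1+v_p(t)}$ if $p$ is odd and $p-1$ divides $2t$, and order $2^{3+v_2(t)}$ if $p=2$. This covers every case except $\Z/2$ and $\Z/4$, which are summands of $\pi_1^S$ and $\pi_{34}^S$ respectively \cite{BMT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wedge}]
Apply Section \ref{words} to $X=S^{q_1}\vee S^{q_2}$, with $\mu_1\vee\mu_2$ the identity and $a_i$ pulled back from the generator along the projection $\rho_i:X\to S^{q_i}$. Take $j$ as in Lemma \ref{stems}, and take $n$ in Proposition \ref{family} so large that $N\ge j+2$. For $w=i_1\dots i_k\in W$, put $\rho_w=\rho_{i_1}\wedge\dots\wedge\rho_{i_k}$. The degree of the stable map $\rho_wh_k\bar\omega_v:S^N\to S^N$ reduces mod $p$ to $\pm c_w(\omega_v)$, so the matrix of these degrees has determinant prime to $p$.

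The maps $\omega_v$ and $\rho_wh_k$ induce homomorphisms
$$\bigoplus_{v\in W}\pi_{N+j}(S^N)\longrightarrow\pi_{N+j}(Y)\longrightarrow\bigoplus_{w\in W}\pi^s_{N+j}(S^N).$$
Both ends are the finite group $(\pi_j^S)^W$, and the composite is multiplication by the matrix of degrees. It is therefore an isomorphism on $p$-primary parts, and $(\Zpr)^{2^n}$ is a summand of $\pi_{N+j}(Y)=\pi_{N+j+1}(\Sigma X)$. Since $N$ is linear in $n$, Lemma \ref{growth} applies.
\end{proof}

\section{Main construction}\label{mainSec}

\subsection{Pulling back along the Adams map}

Let $P^m=S^{m-1}\cup_pe^m$, with inclusion $\iota:S^{m-1}\to P^m$ and pinch map $\kappa:P^m\to S^m$. The cofibre sequence shows that $\K^*(P^m)\cong\Zp$ and that $\kappa^*$ is reduction mod $p$.

\begin{theorem}[Adams {\cite[Theorem 1.7 and Section 12]{Ada}}; see also \cite{CN}]\label{adams}
For each prime $p$ there are positive integers $d$ and $N_0$ such that, for every $m\ge N_0$, some map $P^{m+d}\to P^m$ induces an isomorphism on $\K^*$. \qed
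\end{theorem}

\begin{lemma}\label{key}
Let $M>N\ge N_0$ with $M\equiv N\pmod d$. There is a class $\alpha\in\pi_{M-1}(S^N)$ with $p\alpha=0$ and the following property. Let $Y$ be a space, and let $b\in\K^*(Y)$ satisfy $g^*b=0$ for all $g\in\pi_M(Y)$. If $\omega\in\pi_N(Y)$ and $\omega\circ\alpha=0$, then $\omega^*b\equiv0\pmod p$.
\end{lemma}

\begin{proof}
Compose Adams maps to obtain a $K$-theory isomorphism $V:P^M\to P^N$, and put $\alpha=\kappa V\iota$. Then $p\alpha=0$ because $p\iota=0$. If $\omega\circ\alpha=0$, then $\omega\kappa V$ is null on $S^{M-1}$, so $\omega\kappa V\simeq g\kappa$ for some $g:S^M\to Y$. Therefore
$$V^*\kappa^*(\omega^*b)=\kappa^*(g^*b)=0.$$
The result follows, since $V^*$ is injective and $\kappa^*$ is reduction mod $p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{rate}]
The finiteness hypothesis implies that $H_*(X;\Z_{(p)})$ is a finitely generated $\Z_{(p)}$-module, and this is all that we use of it. Choose $D\ge\max(q_1,q_2)$ with $H_i(X;\Q)=0$ for $i>D$. Put $Y=\Omega\Sigma X$, and take $k$, $N$, $W$ and $\omega_v$ from Proposition \ref{family}, with $n$ so large that $N\ge N_0$. Note that $N\le kD$. Choose $M\equiv N\pmod d$ with
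$$kD<M\le kD+d,$$
and let $\alpha$ be as in Lemma \ref{key}.

The group $\pi_M^s(X^{\wedge k})$ is torsion, because its rationalisation is $\widetilde H_M(X^{\wedge k};\Q)=0$. For $w\in W$, the class $b_w$ is pulled back along $h_k$. So for every $g\in\pi_M(Y)$, the element $g^*b_w\in\K^*(S^M)=\Z$ has finite order, and is zero. Thus Lemma \ref{key} applies to each $b_w$.

The $2^n$ classes $\omega_v\circ\alpha\in\pi_{M-1}(Y)$ are killed by $p$, and we claim that they are linearly independent over $\Zp$. Suppose that $\sum_v\lambda_v(\omega_v\circ\alpha)=0$ for integers $\lambda_v$. Precomposition with $\alpha$ is additive because $Y$ is a loop space, so $\omega=\sum_v\lambda_v\omega_v$ satisfies $\omega\circ\alpha=0$. Lemma \ref{key} gives
$$\sum_v\lambda_vc_w(\omega_v)=c_w(\omega)=0\qquad\text{for all }w\in W.$$
By Proposition \ref{family}, every $\lambda_v$ is divisible by $p$. This proves the claim.

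Hence $\pi_M(\Sigma X)=\pi_{M-1}(Y)$ contains $(\Zp)^{2^n}$. Since $\Sigma X$ is simply connected with finitely generated $p$-local homology, $\pi_M(\Sigma X)\otimes\Z_{(p)}$ is finitely generated over $\Z_{(p)}$ \cite{Ser}. The $p$-primary subgroup of $\pi_M(\Sigma X)$ is therefore finite and, being pure, a direct summand. It is a sum of at least $2^n$ cyclic groups. So $T_{(3n+3)D+d}\ge2^n$ for all large $n$, and Lemma \ref{growth} completes the proof.
\end{proof}

\end{document}
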